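\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
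\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of a thick subcategory theorem]{A short proof of the thick subcategory theorem for even periodic derived stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mathew's classification of thick subcategories of
perfect modules over $\TMF$, and over the ring of functions on any regular even
periodic derived stack which is affine over the moduli of formal groups. A
perfect module with prescribed support is obtained in one step, as the cofiber
of an element of $\ZZ[\Sigma_k]$ acting on a $k$th tensor power. The argument
extends to the quasi-affine case, and hence to $\Tmf$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalities}
A full subcategory of a stable $\infty$-category is called \emph{thick} if it
is stable and contains all retracts of its objects. Hopkins and Smith
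\cite{HS} classified the thick subcategories of finite $p$-local spectra by
chromatic height. For perfect complexes over a noetherian ring, Hopkins and
Neeman \cite{Hopkins, NeemanTower} showed that they correspond to the
specialization-closed subsets of the prime spectrum. Mathew \cite{Mathew}
proved a theorem of the same kind for perfect modules over a class of ring
spectra that includes $\TMF$.

Each of these theorems has two halves. One shows that a thick subcategory is
determined by the supports of its objects, and one constructs enough objects
with prescribed support. In Mathew's setting the second half is the hard one.
His proof establishes a horizontal vanishing line in the descent spectral
sequence, deduces a periodicity theorem, and then cuts down supports by coning
off one self-map after another. The self-maps come from a presentation of the
stack as a quotient by a solvable group, with separate arguments for the
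rational and torsion parts \cite[\S\S 3, 5]{Mathew}. We know of no other proof
in this generality. The purpose of this paper is to replace all of these steps
by a single construction.

\subsection{Methods}
Throughout, $X$ is a regular, noetherian, separated Deligne--Mumford stack with
a flat map to the moduli stack $M_{FG}$ of formal groups, and
$\XX = (X, \otop)$ is an \emph{even periodic refinement} of this map. That is,
$\otop$ is a sheaf of even periodic $E_\infty$-rings on the affine \'etale site
of $X$ which lifts the associated diagram of Landweber exact theories. We write
$|X|$ for the underlying space of $X$ and $\omega = \pi_2 \otop$. As in
\cite{Mathew}, the classification is stated in terms of the following
equivalence, which we take as given.

\begin{theorem}[Mathew--Meier {\cite[Main Theorem]{MM}}]\label{thm:MM}
If $X \to M_{FG}$ is quasi-affine, then
$\Gamma \colon \qcoh(\XX) \to \md(\Gamma(\XX, \otop))$ is a symmetric monoidal
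equivalence.
\end{theorem}

Suppose that $X \to M_{FG}$ is affine and let $Z \subset |X|$ be closed. Then
$Z$ is cut out by elements of the periodic complex bordism of
$\Gamma(\XX,\otop)$. Finitely many of them suffice, and each is carried by a
finite subcomplex of the bordism spectrum. Thus $Z$ is the zero locus of a
section $s \colon \otop \to \cE$ of a vector bundle on $\XX$, of rank $r$ say.
The cofiber $\cQ$ of $s$ is locally free of rank $r-1$ away from $Z$, while its
fibers along $Z$ have dimension $r$ in even degree. Rationally, the exterior
power $\Lambda^r \cQ$ would therefore have support $Z$. Integrally, we find an
element $f \in \ZZ[\Sigma_k]$ which is the identity on
$(\ZZ^{r-1})^{\otimes k}$ and singular on $(\ZZ^{r})^{\otimes k}$. The object
with support $Z$ is then
\[ \mathrm{cofib}\bigl(f \colon \cQ^{\otimes k} \to \cQ^{\otimes k}\bigr). \]

The Young symmetrizers that make up $f$ are those of Jeff Smith's construction
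of type $n$ complexes \cite{HS}, \cite[Appendix C]{Ravenel}. The idea of using
them to turn an inequality of dimensions into a vanishing statement is that of
Kuhn and Lloyd \cite{KL}, who applied it to chromatic fixed point theory. For a
related use of Schur functors in rational tensor triangular geometry, see
Hyslop \cite{Hyslop}. What we add is the application to the cofiber of a
section coming from complex bordism, with all primes treated at once.

For the easier half we use the residue fields of \cite[\S 2]{Mathew}, in the
elementary form given by Dell'Ambrogio and Stanley \cite[\S 3]{DS}, together
with a standard finite localization argument. We include the proofs.

\subsection{Results}
Let $\qcoh^\omega(\XX)$ denote the subcategory of $\qcoh(\XX)$ corresponding to
the perfect $\Gamma(\XX,\otop)$-modules. For a specialization-closed subset
$Z \subset |X|$, let $\qcoh^\omega_Z(\XX)$ be the thick subcategory of those
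objects whose homotopy sheaves are supported in $Z$.

\begin{theorem}[Mathew {\cite[Theorem 1.7]{Mathew}}]\label{thm:main}
Suppose that $X \to M_{FG}$ is affine. Then $Z \mapsto \qcoh^\omega_Z(\XX)$ is
a bijection from the specialization-closed subsets of $|X|$ to the thick
subcategories of $\qcoh^\omega(\XX) \simeq \md^\omega(\Gamma(\XX,\otop))$.
\end{theorem}

Beyond Theorem~\ref{thm:MM}, the proof uses Quillen's theorem on complex
bordism, the basic properties of finite localization, and two textbook facts
about Young symmetrizers. It uses no result of \cite{Mathew}, and the one
spectral sequence that occurs in it is concentrated on the zero line.

One further paragraph (\S\ref{sec:qaff}) gives a stronger statement.

\begin{theorem}\label{thm:qaff}
Theorem~\ref{thm:main} remains true if $X \to M_{FG}$ is only quasi-affine.
\end{theorem}

The compactified moduli stack of elliptic curves is quasi-affine over $M_{FG}$
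\cite[\S 7]{MM}, though not affine. So we obtain the following case, which is
not covered by \cite{Mathew}.

\begin{corollary}
The thick subcategories of perfect $\Tmf$-modules correspond bijectively to the
specialization-closed subsets of $|M_{\overline{ell}}|$.
\end{corollary}

\section{The local case}

In this section $S$ is an $E_\infty$-ring with $\pi_* S = S_0[u^{\pm 1}]$,
where $|u| = 2$ and $S_0$ is a regular local ring with maximal ideal $\mm$ and
residue field $\kappa$. Tensor products are taken over $S$.

\begin{definition}
Choose a regular system of parameters $x_1, \dots, x_n$ of $S_0$. The
\emph{residue field} of $S$ is the module
$K = S/x_1 \otimes \dots \otimes S/x_n$, where $S/x$ is the cofiber of
$x \colon S \to S$.
\end{definition}

Since the $x_i$ form a regular sequence, $\pi_* K = \kappa[u^{\pm 1}]$,
generated by the evident map $\eta \colon S \to K$.

\begin{lemma}\label{lem:field}
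Let $N$ be an $S$-module.
\begin{enumerate}
\item Multiplication by any element of $\mm$ is nullhomotopic on $K$.
\item $K \otimes N$ is a direct sum of copies of $K$ and $\Sigma K$.
\item Suppose that $N \neq 0$, and that either $N$ is perfect or each element
of $\pi_* N$ is killed by a power of $\mm$. Then $K \otimes N \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $x_i$ is a nonzerodivisor, $\pi_1(S/x_i) = 0$. Hence the restriction map
$[S/x_i, S/x_i] \to \pi_0(S/x_i)$ is injective, and it sends multiplication by
$x_i$ to zero. So $x_i$ is null on $S/x_i$, and therefore on $K$.

(2) Since $x_i$ is null on $S/x_i$, the map
$S \otimes S/x_i \to S/x_i \otimes S/x_i$ has a retraction. Tensoring these
retractions gives $\mu \colon K \otimes K \to K$ with
$\mu \circ (\eta \otimes 1) = 1$. Any class
$a \colon \Sigma^e S \to K \otimes N$ then extends along $\eta$ to the map
$(\mu \otimes 1_N) \circ (1_K \otimes a) \colon \Sigma^e K \to K \otimes N$. By
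(1), $\pi_0(K \otimes N)$ and $\pi_1(K \otimes N)$ are $\kappa$-vector spaces.
Extending the elements of a basis of each gives a map to $K \otimes N$, from a
sum of copies of $K$ and $\Sigma K$, which is an isomorphism on homotopy groups.

(3) If $N$ is perfect, then $\pi_0 N \oplus \pi_1 N$ is finitely generated, so
$x_1$ is not surjective on it by Nakayama's lemma. In the other case $x_1$ is
not injective on it. Either way $S/x_1 \otimes N$ is nonzero, and it satisfies
the same hypothesis as $N$. Repeat with $x_2, \dots, x_n$.
\end{proof}

\section{Extension to stacks}

From now on $X \to M_{FG}$ is quasi-affine. By Theorem~\ref{thm:MM}, the unit
$\otop$ is a compact generator of $\qcoh(\XX)$. The objects of
$\qcoh^\omega(\XX)$ are the compact ones, or equivalently the dualizable ones,
and we call them \emph{perfect}.

\subsection{Definitions}
Fix an \'etale surjection $\spec R_0 \to X$ on which $\omega$ is trivial, and
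put $R = \otop(\spec R_0)$. For every prime $\pp \subset R_0$, the localization
$R_\pp$ is a ring of the kind considered in the previous section. The
\emph{stalk} functor
\[ \qcoh(\XX) \to \md(R_\pp), \qquad
\cF \mapsto \cF_\pp = \cF(\spec R_0) \otimes_R R_\pp, \]
is symmetric monoidal and preserves colimits.

\begin{definition}
For $\cF \in \qcoh(\XX)$, let $\supp \cF \subset |X|$ be the support of the
quasi-coherent sheaf $\pi_0 \cF \oplus \pi_1 \cF$. Thus $\pp$ lies over
$\supp \cF$ if and only if $\cF_\pp \neq 0$.
\end{definition}

Only the zero object has empty support. If $\cF$ is perfect, then its homotopy
sheaves are coherent, so $\supp \cF$ is closed.

\subsection{Supports determine thick subcategories}
We recall the basic facts about finite localization \cite[\S\S 1--2]{Neeman}.
Let $\cC$ be a thick subcategory of the compact objects in a compactly
generated stable $\infty$-category, and let $\cL$ be the localizing subcategory
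that it generates. Then every compact object of the ambient category that lies
in $\cL$ belongs to $\cC$. Moreover, every object $\cF$ fits into a cofiber
sequence
\begin{equation}\label{eq:loc}
\cF' \to \cF \to \cW, \qquad \cF' \in \cL, \quad
\Hom(\cG, \cW) = 0 \ \text{ for all } \cG \in \cC,
\end{equation}
where $\Hom$ denotes the mapping spectrum.

\begin{proposition}\label{prop:determine}
Let $\cC \subset \qcoh^\omega(\XX)$ be thick, and let $Z$ be the union of the
supports of its objects. Then $\cC = \qcoh^\omega_Z(\XX)$.
\end{proposition}

\begin{proof}
Let $\cF$ be perfect with support in $Z$, and form \eqref{eq:loc}. It suffices
to show that $\cW = 0$, for then $\cF$ is compact and lies in $\cL$. The objects
supported in $Z$ form a localizing subcategory containing $\cC$ and $\cF$, so
$\supp \cW \subset Z$. For $\cG \in \cC$ with dual $\cG^\vee$, we have
$\Gamma(\cG^\vee \otimes \cW) = \Hom(\cG,\cW) = 0$, so
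$\cG^\vee \otimes \cW = 0$.

Suppose that $\cW \neq 0$. Choose $\pp$ minimal among the primes with
$\cW_\pp \neq 0$, and let $K$ be the residue field of $R_\pp$. By minimality,
each element of $\pi_* \cW_\pp$ is killed by a power of $\pp$, so
$K \otimes \cW_\pp \neq 0$ by Lemma~\ref{lem:field}(3). Since $\pp$ lies over
$Z$, some $\cG \in \cC$ has $\cG_\pp \neq 0$. Then $\cG^\vee_\pp$ is perfect and
nonzero, so $K \otimes \cG^\vee_\pp$ has $K$ or $\Sigma K$ as a summand by
Lemma~\ref{lem:field}(2) and (3). Hence
$K \otimes \cG^\vee_\pp \otimes \cW_\pp \neq 0$, a contradiction.
\end{proof}

\section{Realizing supports}

\subsection{An element of the group ring}
The symmetric group $\Sigma_m$ acts on $m$th tensor powers by permuting the
factors. Let $\lambda$ be a partition of $m$, and let
$c_\lambda \in \ZZ[\Sigma_m]$ be its Young symmetrizer. We need two classical
facts.
\begin{enumerate}
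\item[(a)] $c_\lambda^2 = h_\lambda c_\lambda$, where $h_\lambda$ is the product
of the hook lengths of $\lambda$ \cite[4.12 and Lemma 4.26]{FH}.
\item[(b)] $c_\lambda$ acts as zero on $(\ZZ^d)^{\otimes m}$ if and only if
$\lambda$ has more than $d$ rows \cite[Theorem 6.3]{FH}.
\end{enumerate}
(The second is usually stated over $\mathbb{C}$, which is equivalent because
$(\ZZ^d)^{\otimes m}$ is torsion-free.)

\begin{lemma}\label{lem:f}
For each $r \geq 1$ there exist $k \geq 1$ and $f \in \ZZ[\Sigma_k]$ such that
$f$ acts as the identity on $(\ZZ^{r-1})^{\otimes k}$ and with determinant zero
on $(\ZZ^r)^{\otimes k}$.
\end{lemma}

\begin{proof}
For a prime number $p$, consider the partition with $r$ rows
\[ \bigl((p-1)r,\ (p-1)(r-1),\ \dots,\ p-1\bigr). \]
Let $k_p$ be its size, $c_p$ its Young symmetrizer, and $h_p$ the product of its
hook lengths. A box with $\ell$ boxes below it has $(p-1)\ell + b$ boxes to its
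right, for some $0 \leq b \leq p-2$. Its hook length $p\ell + b + 1$ is
therefore prime to $p$, and so $p \nmid h_p$. It follows that the $h_p$ generate
the unit ideal of $\ZZ$. Write $\sum_{p \in P} a_p h_p = 1$ with $P$ a finite
set of primes and $a_p \in \ZZ$.

Put $k = \sum_{p \in P} k_p$. Regard the $c_p$ as elements of $\ZZ[\Sigma_k]$
through $\prod_{p \in P} \Sigma_{k_p} \subset \Sigma_k$, so that they act on
disjoint blocks of tensor factors, and set
\[ f = 1 - \sum_{p \in P} a_p c_p . \]
By (b), $f$ is the identity on $(\ZZ^{r-1})^{\otimes k}$. Also by (b), there is
a nonzero vector $v_p$ in the image of $c_p$ on $(\ZZ^r)^{\otimes k_p}$, and
$c_p$ multiplies it by $h_p$ by (a). Thus $f$ kills the nonzero vector
$\bigotimes_{p \in P} v_p$.
\end{proof}

\subsection{Zero loci are supports}
Let $T$ be a finite spectrum with $r \geq 1$ cells, all of even dimension, and
put $\cE = \otop \otimes T$. Since $\pi_* R = R_0[u^{\pm 1}]$ is even, we have
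$R \otimes T \simeq R^{\oplus r}$. So $\pi_0 \cE$ is a vector bundle of rank $r$
on $X$.

\begin{definition}
For a map $s \colon \otop \to \cE$, let $V(s) \subset |X|$ be the zero locus of
the induced section of $\pi_0 \cE$. This is a closed set, and $\pp$ lies over it
if and only if $s$ has zero image in
$\pi_0(R \otimes T) \otimes_{R_0} \kappa(\pp)$.
\end{definition}

For any object $\cQ$ of an additive symmetric monoidal category, such as the
homotopy category of $\qcoh(\XX)$, an element $f \in \ZZ[\Sigma_k]$ defines an
endomorphism of $\cQ^{\otimes k}$. It is natural in $\cQ$ and is preserved by
additive symmetric monoidal functors. When $\cQ$ is the sum of $d$ copies of the
unit, it is given by the integer matrix of $f$ on $(\ZZ^d)^{\otimes k}$.

\begin{proposition}\label{prop:support}
Let $\cQ$ be the cofiber of $s \colon \otop \to \cE$, and let
$f \in \ZZ[\Sigma_k]$ be as in Lemma~\ref{lem:f}. Then the cofiber of
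$f \colon \cQ^{\otimes k} \to \cQ^{\otimes k}$ is perfect, with support exactly
$V(s)$.
\end{proposition}

\begin{proof}
The cofiber is perfect because $\cQ$ is. Fix $\pp$, put $S = R_\pp$, and keep the
notation $\mm, \kappa, K$ of Section~2. Then $\cQ_\pp$ is the cofiber of
$s_\pp \colon S \to \cE_\pp \simeq S^{\oplus r}$. We must show that $f$ is an
equivalence on $\cQ_\pp^{\otimes k}$ if and only if $\pp$ does not lie over
$V(s)$.

If $\pp$ does not lie over $V(s)$, then some entry of $s_\pp$ is a unit. So
$\cQ_\pp \simeq S^{\oplus (r-1)}$, and $f$ is the identity on
$\cQ_\pp^{\otimes k}$.

If $\pp$ lies over $V(s)$, then all entries of $s_\pp$ are in $\mm$. By
Lemma~\ref{lem:field}(1), $K \otimes s_\pp$ is null, so
$K \otimes \cE_\pp \to K \otimes \cQ_\pp$ is a split monomorphism of
$S$-modules. Replacing one factor $\cE_\pp$ by $\cQ_\pp$ at a time, we see that
$K \otimes \cE_\pp^{\otimes k} \to K \otimes \cQ_\pp^{\otimes k}$ is a composite
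of $k$ split monomorphisms. It therefore induces an injection
\[ (\kappa^r)^{\otimes k} = \pi_0\bigl(K \otimes \cE_\pp^{\otimes k}\bigr)
\hookrightarrow \pi_0\bigl(K \otimes \cQ_\pp^{\otimes k}\bigr), \]
which commutes with $f$ by naturality. On the source, $f$ has determinant zero.
So $f$ is not injective on the target, and it is not an equivalence on
$\cQ_\pp^{\otimes k}$.
\end{proof}

\subsection{Closed subsets are zero loci}
Let $L$ be the Lazard ring and let $MUP = \bigvee_{j \in \ZZ} \Sigma^{2j} MU$.
The projection
\[ q \colon Y = X \times_{M_{FG}} \spec L \to X \]
is affine and faithfully flat, because $\spec L \to M_{FG}$ is. By Quillen's
theorem, the homotopy sheaves of $\otop \otimes MUP$ vanish in odd degrees, and
$\pi_{2j}(\otop \otimes MUP) = q_* q^* \omega^{j}$
\cite[\S\S 2.1, 2.3]{MM}. The descent spectral sequence thus takes the form
\begin{equation}\label{eq:ss}
H^i(Y, q^* \omega^j) \Longrightarrow \pi_{2j-i} \Gamma(\XX, \otop \otimes MUP).
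\end{equation}
Call a function $g \in \Gamma(Y, \mathcal{O}_Y)$ \emph{liftable} if it is
induced by a map $\otop \to \otop \otimes MUP$.

\begin{proposition}\label{prop:zero}
Suppose that $X \to M_{FG}$ is affine. Every closed subset $Z \subset |X|$ has
the form $V(s)$, for some nonzero finite spectrum $T$ with even cells and some
$s \colon \otop \to \otop \otimes T$.
\end{proposition}

\begin{proof}
Give $Z$ its reduced structure, and let $J \subset \Gamma(Y,\mathcal{O}_Y)$ be
the ideal of functions that restrict to zero on $Y \times_X Z$. By hypothesis
$Y$ is an affine scheme. So $J$ cuts out $Y \times_X Z$, and \eqref{eq:ss} is
concentrated on the line $i = 0$, which makes every function liftable. In
particular:
\begin{equation}\tag{$*$}\label{eq:star}
\text{for each $y \in Y$ not over $Z$, some liftable $g \in J$ is nonzero at $y$.}
\end{equation}

Write $MUP$ as the union of nonzero finite subcomplexes
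$T_0 \subset T_1 \subset \cdots$ with even cells. The quotients $T_{n+1}/T_n$
also have even cells, so each map
$\pi_0(R \otimes T_n) \to \pi_0(R \otimes T_{n+1})$ is a split injection of
$R_0$-modules. Passing to the colimit, we get for every $\pp$ an injection
\begin{equation}\label{eq:inj}
\pi_0(R \otimes T_n) \otimes_{R_0} \kappa(\pp) \hookrightarrow
\pi_0(R \otimes MUP) \otimes_{R_0} \kappa(\pp)
= \Gamma(Y_\pp, \mathcal{O}_{Y_\pp}),
\end{equation}
where $Y_\pp = Y \times_X \spec \kappa(\pp)$ is a nonempty affine scheme.

Since $\otop$ is compact, each liftable $g \in J$ is induced by a map
$s_g \colon \otop \to \otop \otimes T_n$ for some $n$. By \eqref{eq:inj}, $\pp$
lies over $V(s_g)$ if and only if $g$ restricts to zero on $Y_\pp$. If $\pp$
lies over $Z$, this holds for every $g \in J$. If not, it fails for some
liftable $g \in J$, by \eqref{eq:star} applied to the image of any point of
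$Y_\pp$. Hence $Z = \bigcap_g V(s_g)$. As $|X|$ is noetherian, finitely many
$g$ suffice, and we take $s$ to be the map whose components are these $s_g$,
with $T$ the wedge of the corresponding $T_n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A union of closed sets is closed under specialization, so the map
$Z \mapsto \qcoh^\omega_Z(\XX)$ is surjective by
Proposition~\ref{prop:determine}. Now let $Z$ be specialization-closed and let
$z \in Z$. The closure of $z$ is contained in $Z$, and by
Propositions~\ref{prop:zero} and~\ref{prop:support} it is the support of a
perfect object. So $Z$ is the union of the supports of the objects of
$\qcoh^\omega_Z(\XX)$, and the map is injective.
\end{proof}

\subsection{The quasi-affine case}\label{sec:qaff}
Affineness, as opposed to quasi-affineness, was used only to obtain
\eqref{eq:star}. In the quasi-affine case we obtain it by raising a function to
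a power, a familiar device which also appears in \cite[\S 4.2]{Mathew}.

\begin{proof}[Proof of Theorem~\ref{thm:qaff}]
Now $Y$ is a quasi-compact open subscheme of some $\spec B$. Given $y \in Y$ not
over $Z$, choose $g \in B$ with $y \in D(g) \subset Y \setminus q^{-1}(Z)$. Then
$g$ is nilpotent on the quasi-compact scheme $Y \times_X Z$, so after replacing
it by a power we may assume that $g \in J$. For $i > 0$ we have
\[ H^i(Y, q^*\omega^j)[g^{-1}] = H^i(D(g), q^*\omega^j) = 0, \]
so every class of positive filtration in \eqref{eq:ss} is killed by a power of
$g$. The spectral sequence is multiplicative. If $g^a$ survives to the $m$th
page, then
\[ d_m(g^{ab}) = b\, g^{a(b-1)} d_m(g^a) = 0 \quad \text{for } b \gg 0. \]
Since $Y$ is separated and has a finite affine cover, \eqref{eq:ss} has only
finitely many nonzero rows. Thus some power of $g$ survives to $E_\infty$ and is
liftable. This proves \eqref{eq:star}, and the rest of the argument is
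unchanged.
\end{proof}

\begin{remark}
The regularity of $X$ enters only through the residue fields of Section~2.
Mathew asks at the end of \cite{Mathew} whether this hypothesis can be removed.
The present argument does not settle that question.
\end{remark}

\end{document}
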